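\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ML}{Martin-L\"of}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Cheeger's theorem and randomness]{Cheeger's differentiation theorem characterizes Martin-L\"of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a computable compact metric space with a doubling measure and a Poincar\'e inequality, all computable Lipschitz functions are differentiable, in Cheeger's sense, at every \ML\ random point. After a computable change of metric that preserves the hypotheses, no other point has this property. So computable randomness, which suffices in Euclidean space, does not suffice in general. The proof rests on an exponential upcrossing inequality for the slopes of a Lipschitz function. For general doubling differentiability spaces the corresponding notion is weak $2$-randomness.
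\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\RR^n$ has a derivative outside a null set. Cheeger \cite{Cheeger} discovered that this does not depend on the linear structure of the domain. It holds in every \emph{PI space}, that is, every complete metric space with a doubling measure that satisfies a Poincar\'e inequality. Such spaces include Carnot groups, limits of manifolds with a lower Ricci bound, and fractals of every Hausdorff dimension greater than $1$. See \cite{HKST} for background.

When the function is computable, one can ask how random a point must be to avoid the exceptional set. Freer, Kjos-Hanssen, Nies and Stephan \cite{FKNS}, building on Brattka, Miller and Nies \cite{BMN}, answered this for the unit interval: the common points of differentiability of the computable Lipschitz functions are the computably random reals. They conjectured the same for $[0,1]^n$. Galicki and Turetsky \cite{GT} proved that computable randomness is indeed sufficient there, and Galicki \cite{Galicki} extended this to monotone maps. Stronger randomness notions have been obtained by leaving the Lipschitz class. Bounded variation gives \ML\ randomness \cite{Demuth,BMN}, and differentiability almost everywhere gives weak $2$-randomness \cite{BMN,GT}.

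The results on Lipschitz functions go back to the fact that slopes over dyadic intervals form a martingale. A PI space comes with no such martingale, and to our knowledge no effective form of Cheeger's theorem has been given. We determine exactly how much randomness it needs. The answer is different from the Euclidean one.

\subsection{Cheeger's theorem at a single point}
Let $(X,d)$ be a metric space and $\varphi\colon X\to\RR^k$. A function $f\colon X\to\RR$ is \emph{differentiable at $z$ with respect to $\varphi$} if there is a unique $\alpha\in\RR^k$ such that
\[
f(y)-f(z)=\alpha\cdot(\varphi(y)-\varphi(z))+o(d(y,z))\qquad (y\to z).
\]
Cheeger's theorem supplies Lipschitz coordinates $\varphi$ for which this holds almost everywhere, for each Lipschitz $f$. Its content is that finitely many coordinates serve all functions. Accordingly, we call a point $z$ of a computable metric space a \emph{Cheeger point} if there is a single computable Lipschitz map $\varphi$ with respect to which every computable Lipschitz function is differentiable at $z$.

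\subsection{Cheeger points and \ML\ randomness}
Let $(X,d,\mu)$ be a computable compact PI space. Our main result has two halves. The first is Theorem~\ref{thm:effective}:
\begin{quote}
\emph{Every \ML\ random point $z$ is a Cheeger point. The coordinates can be taken to be distance functions, and their number is bounded in terms of the doubling constant.}
\end{quote}
The same coordinates serve every computable function that is merely Lipschitz at $z$. The measure does not have to be computable.

The second half is that no weaker assumption on $z$ will do. Theorem~\ref{thm:ML} states:
\begin{quote}
\emph{$z$ is \ML\ random $\Leftrightarrow$ $z$ is a Cheeger point for each computable metric $d'$ such that $(X,d',\mu)$ is a PI space.}
\end{quote}
For computable $\mu$ one metric $d'$ is enough, and on the unit square with Lebesgue measure it can be made geodesic (Theorem~\ref{thm:geodesic}). Thus the theorems of \cite{FKNS,GT} on computable randomness do not extend to PI spaces.

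\subsection{An upcrossing inequality}
Cheeger also showed that the largest slope of a Lipschitz function on the ball $B(x,r)$ converges as $r\to0$, for almost every $x$. This is known as the identity $\lip=\Lip$. The proofs in \cite{Cheeger,CKS,Schioppa} are qualitative, whereas a \ML\ test requires a rate. Theorem~\ref{thm:crossing}, which does not involve computability, provides one:
\begin{quote}
\emph{The set of points where the slope of a $1$-Lipschitz function crosses an interval $[b,a]$ at least $n$ times has measure at most $C\theta^n$. Here $C$ and $\theta<1$ depend only on $a$, $b$ and the space.}
\end{quote}
It takes the role that Bishop's upcrossing inequality has in V'yugin's effective ergodic theorem \cite{Vyugin}. Quantitative differentiation in $\RR^n$ goes back to Dorronsoro \cite{Dorronsoro}. For a version in metric measure spaces that uses harmonic approximation, see Hyde \cite{Hyde}.

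\subsection{Sobolev functions and differentiability spaces}
Two more characterizations follow from the same tools. If one keeps the metric $d$ and admits computable Sobolev functions, one again obtains \ML\ randomness (Corollary~\ref{cor:Sobolev}). If one keeps to Lipschitz functions and replaces the Poincar\'e inequality by the conclusion of Cheeger's theorem, one obtains weak $2$-randomness (Theorem~\ref{thm:W2R}).

\section{Preliminaries}

Throughout, $(X,d)$ is a compact metric space with more than one point, scaled to have diameter at most $1$, and $\mu$ is a Borel probability measure on $X$. Balls $B(x,r)$ are closed, and $\lambda B(x,r)=B(x,\lambda r)$. We write $f_B=\fint_B f\,d\mu$ for the mean of $f$ on $B$, $\osc(f,B)$ for $\sup_Bf-\inf_Bf$, and $t_+$ for $\max(t,0)$. The positive constants $c,C$ may change from line to line.

\subsection{PI spaces}
The measure is \emph{doubling} if $\mu(2B)\le C\mu(B)$ for all balls. Then there is $\kappa$ such that
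\begin{equation}\label{eq:mass}
\mu(B(y,t))\ge c\,(t/r)^\kappa\,\mu(B(x,r))\qquad(y\in B(x,r),\ 0<t\le r).
\end{equation}
There also is a number $N$, depending only on the doubling constant, such that each ball of radius $r$ has an $r/2$-dense subset with at most $N$ points.

A Borel function $g\colon X\to[0,\infty]$ is an \emph{upper gradient} of $f$ if $|f(x)-f(y)|\le\int_\gamma g\,ds$ for each rectifiable curve $\gamma$ with endpoints $x,y$. We say that $(X,d,\mu)$ is a \emph{PI space} if $\mu$ is doubling and there are $p,\lambda\in[1,\infty)$ such that the Poincar\'e inequality of Heinonen and Koskela \cite{HK},
\begin{equation}\label{eq:PI}
\fint_B|f-f_B|\,d\mu\le Cr\Bigl(\fint_{\lambda B}g^p\,d\mu\Bigr)^{1/p},
\end{equation}
holds for all balls $B=B(x,r)$, all continuous $f$, and all upper gradients $g$ of $f$. The usual variants of this definition are equivalent to it \cite{Keith03}. The inequality persists when $p$ or $\lambda$ is increased, and under bi-Lipschitz changes of the metric. It implies that $X$ is connected.

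\subsection{Slopes and differentials}
For continuous $f$, the \emph{slope} at $x$ and radius $r$ is
\[
S_f(x,r)=\frac1r\max_{y\in B(x,r)}\bigl(f(y)-f(x)\bigr).
\]
Let $\Lip f(x)$ and $\lip f(x)$ be the upper and lower limit of $\max(S_f(x,r),S_{-f}(x,r))$ as $r\to0$. If $f$ is Lipschitz then $\Lip f$ is an upper gradient of $f$.

We say that $(X,d,\mu)$ is a \emph{differentiability space} if there are countably many Borel sets $U_i$ that cover almost all of $X$, and Lipschitz maps $\varphi_i\colon X\to\RR^{k_i}$, such that each Lipschitz function is differentiable with respect to $\varphi_i$ at almost every point of $U_i$.

\begin{theorem}[{Cheeger \cite[Section 4]{Cheeger}}]\label{thm:Cheeger}
A PI space is a differentiability space, and the $k_i$ have a bound $K$. There is a linear map $D$ from the Lipschitz functions to $L^\infty(\mu;\RR^K)$ such that $\Lip f\le|Df|\le C\Lip f$ almost everywhere, for each Lipschitz $f$.
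\end{theorem}

Here $|\cdot|$ is the Euclidean norm. The second statement is obtained from the first by a measurable choice of inner products comparable to the norms $\alpha\mapsto\Lip(\alpha\cdot\varphi_i)(x)$. See also \cite[Ch.~13]{HKST}.

\subsection{Dyadic cubes}
\begin{fact}[{Christ \cite[Thm.~11]{Christ}}]\label{fact:cubes}
Let $\mu$ be doubling. There are $C_0\ge1$, $\eta>0$, and for each $k\in\NN$ a finite family of disjoint open sets, the \emph{cubes of level $k$}, that cover almost all of $X$ and have the following properties. Each cube of level $k+1$ lies in a cube of level $k$. Each cube $Q$ of level $k$ has diameter at most $C_02^{-k}$, and
\[
\mu\{x\in Q: d(x,X\setminus Q)\le t2^{-k}\}\le C_0t^\eta\mu(Q)\qquad(t>0).
\]
\end{fact}

In \cite{Christ} the scales are the powers of some small number. The form above is obtained by repeating levels. We regard the level as part of the data of a cube, and we let $d(x,\emptyset)=\infty$. Note that $\overline Q\setminus Q$ is null, as it meets no cube of the same level.

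\subsection{Computability and randomness}\label{ss:comp}
We call $X$ \emph{computable} if it comes with a dense sequence of \emph{special points} whose distances are uniformly computable, and from $k$ one can compute a finite set $Z_k$ of special points such that each $x\in X$ is within $2^{-k}$ of $Z_k$. A \emph{computable PI space} is a PI space whose underlying metric space is computable. A function $f\colon X\to\RR$ is \emph{computable} if its values at the special points are uniformly computable and it has a computable modulus of uniform continuity. A set is $\Sigma^0_1$ if it is an effective union of open balls with special centres $q_i$ and rational radii $r_i\ge 0$. It then equals $\{v>0\}$ for the computable $1$-Lipschitz function $v=\sum_i2^{-i-1}\min(1,(r_i-d(q_i,\cdot))_+)$.

We use two standard consequences of effective compactness. Maxima and minima of computable functions over $X$ are computable in the remaining variables. The $\Sigma^0_1$ conditions are closed under both quantifiers over $X$, or over a finite-dimensional simplex. Both statements hold uniformly.

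A \emph{computable metric} on $X$ is a metric $d'$ that is a computable function on $X\times X$. Then $(X,d')$ is computable with the same special points. By effective compactness it has the same computable functions and $\Sigma^0_1$ sets as $(X,d)$.

A \emph{\ML\ test} is a uniformly $\Sigma^0_1$ sequence $(V_n)$ with $\mu(V_n)\le2^{-n}$. A point is \emph{\ML\ random} if it lies outside $\bigcap_nV_n$ for every such test. It is \emph{weakly $2$-random} if it lies outside every null set $\bigcap_nV_n$ with $(V_n)$ uniformly $\Sigma^0_1$. Tests have no access to $\mu$. For computable $\mu$ these are the usual notions, and there is a universal \ML\ test \cite{HR}. For computable randomness, which is strictly weaker than \ML\ randomness, see \cite[Ch.~7]{Nies}.

\begin{definition}
For $z\in X$, let $\mathcal D_z$ be the real linear span of the computable Lipschitz functions, modulo the functions with $\Lip f(z)=0$. We write $[f]$ for the class of $f$ and give it the norm $\Lip f(z)$.
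\end{definition}

Thus $z$ is a Cheeger point if and only if $\mathcal D_z$ has finite dimension, and coordinates at $z$ correspond to a basis. If $\mathcal D_z$ has infinite dimension then no map $\varphi\colon X\to\RR^k$, computable or not, makes all computable Lipschitz functions differentiable at $z$.

\section{An upcrossing inequality for Lipschitz functions}

In this section $(X,d,\mu)$ is any PI space.

\subsection{Small functions with large slopes}
Let $(h_k)_{k\in\NN}$ be $1$-Lipschitz functions with $|h_k|\le2^{-k}$, and let $0<\delta<1$. For integers $0\le k<l$, call $x$ \emph{steep on $[k,l]$} if for each convex combination $h$ of $h_0,\dots,h_k$ there is $y$ such that
\[
2^{-l}<d(x,y)<2^{-k}\quad\text{and}\quad|h(y)-h(x)|>\delta\, d(x,y).
\]
The property is preserved when $k$ is decreased or $l$ is increased. Let $G_n$ be the open set of those $x$ for which there are $k_0<\dots<k_n$ such that $x$ is steep on each $[k_i,k_{i+1}]$.

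\begin{theorem}\label{thm:steep}
We have $\mu(G_n)\le C\theta^n$, where $C$ and $\theta<1$ depend only on $\delta$ and the space.
\end{theorem}

This is a quantitative substitute for the use of reflexivity and Mazur's lemma in \cite{Cheeger}. If $G_n$ were large, we would obtain a long bounded sequence in $L^2$ in which the convex hull of each initial segment is far from the convex hull of the rest. As in James's work on super-reflexivity \cite{James}, a Hilbert space has no such sequence.

\begin{proof}
Let $T$ be an integer with $C_02^{-T}\le\delta/16$. We will increase it later. The constants $c,C$ do not depend on $T$ until the last line of the proof.

We select generations of cubes. Generation $0$ consists of the cubes of level $0$. Let $Q$ be a cube of generation $i$ and level $k$. Call a cube $Q'\subseteq Q$ of level $l>k+3T$ \emph{eligible} if some point of $Q'$ is steep on $[k+2T,l-T]$. The \emph{successors} of $Q$ are the eligible cubes that lie in no eligible cube of smaller level. Generation $i+1$ consists of the successors of the cubes of generation $i$. The cubes of one generation are disjoint.

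Suppose $x\in G_n$ via $k_0<\dots<k_n$, and $x$ lies in a cube of each level. By induction on $i\le n/(3T+1)$, the point $x$ lies in a cube of generation $i$ and level at most $k_{(3T+1)i}$. Indeed, if the current cube has level $k\le k_t$, then $k+2T\le k_{t+2T}$. So the cube of level $k_{t+2T+1}+T\le k_{t+3T+1}$ containing $x$ is eligible. Hence
\begin{equation}\label{eq:cover}
\text{generation $i$ covers almost all of } G_{(3T+1)i}.
\end{equation}

Next let $Q'$, of level $l$, be a successor of $Q$, of level $k$. For \emph{every} $x\in Q'$ and every convex combination $h$ of $h_0,\dots,h_{k+2T}$ there is $y$ with
\begin{equation}\label{eq:witness}
2^{-l+T-1}\le d(x,y)\le2^{-k-2T+1}\quad\text{and}\quad|h(y)-h(x)|\ge\tfrac\delta2\,d(x,y).
\end{equation}
To see this, take the $y$ provided for a steep point $x'\in Q'$, and note that $d(x,x')\le C_02^{-l}\le\frac{\delta}{16}d(x',y)$.

\begin{claim}
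There are $M$ and $T$, depending only on $\delta$ and the space, such that for each cube $P$ of any generation $i$, the union $A$ of the cubes of generation $i+M$ inside $P$ has measure at most $\mu(P)/2$.
\end{claim}

Let $M=2^m$, with $m$ to be chosen. For a cube $Q$ of level $k$ let
\[
\chi_Q(x)=\min\bigl(1,(2^{k+T}d(x,X\setminus Q)-1)_+\bigr),\qquad g_Q=\chi_Q\,h_{k+2T}.
\]
Then $g_Q$ is $2$-Lipschitz and vanishes outside $Q$, and $|g_Q|\le2^{-k-2T}$. For $0\le j<M$ let $H_j$ be the sum of the $g_Q$ over the cubes of generation $i+j$ inside $P$. These cubes are disjoint, so $H_j$ is $4$-Lipschitz. It vanishes outside $P$, so by Theorem~\ref{thm:Cheeger}
\begin{equation}\label{eq:upper}
\|DH_j\|_2^2\le C\mu(P).
\end{equation}

A point $x\in A$ lies in cubes $Q_0\supseteq\dots\supseteq Q_{M-1}$ of generations $i,\dots,i+M-1$, say of levels $l_0<\dots<l_{M-1}$. Let $A'$ be the set of $x\in A$ such that $d(x,X\setminus Q_t)>2^{-l_t-T+2}$ for each $t<M$. By Fact~\ref{fact:cubes},
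\begin{equation}\label{eq:boundary}
\mu(A\setminus A')\le MC_02^{(2-T)\eta}\mu(P).
\end{equation}

Fix $j<M-1$. Let $U=\sum_{t\le j}\alpha_tH_t$ and $V=\sum_{j<t<M}\beta_tH_t$ be convex combinations. We show that
\begin{equation}\label{eq:lower}
\|DU-DV\|_2^2\ge c\,\mu(A'),
\end{equation}
where $c$ does not depend on $M$ either. Let $x\in A'$. Apply \eqref{eq:witness} to $Q_j$, its successor $Q_{j+1}$, and $h=\sum_{t\le j}\alpha_th_{l_t+2T}$. This gives a point $y$. Let $\sigma=d(x,y)$.

For $t\le j$, both $x$ and $y$ are at distance at least $2^{-l_t-T+1}$ from $X\setminus Q_t$, so $\chi_{Q_t}=1$ at both. Hence $|U(y)-U(x)|=|h(y)-h(x)|\ge\delta\sigma/2$.

For $t>j$, consider a cube $Q$ of generation $i+t$ and level $k$ such that $g_Q$ is nonzero at $x$ or at $y$. If $x\in Q$, then $k\ge l_{j+1}$ and $|g_Q|\le2^{-l_{j+1}}\le2^{1-T}\sigma$. If $x\notin Q$, then $\chi_Q(y)>0$ gives $\sigma\ge2^{-k-T}$, and so $|g_Q|\le2^{-T}\sigma$. Hence $|V(x)|$ and $|V(y)|$ are at most $2^{1-T}\sigma\le\delta\sigma/8$.

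So the $8$-Lipschitz function $F=U-V$ satisfies $|F(y)-F(x)|\ge\delta\sigma/4$. Let $B=B(x,2\sigma)$. On the ball of radius $\delta\sigma/128$ around one of $x,y$ we have $|F-F_B|\ge\delta\sigma/16$. By \eqref{eq:mass} it follows that $\fint_B|F-F_B|\,d\mu\ge c\sigma$. We may assume $p\ge2$ in \eqref{eq:PI}. Since $\Lip F\le8$, we obtain
\[
\int_{\lambda B}(\Lip F)^2\,d\mu\ge c\,\mu(\lambda B).
\]
We have such a ball $\lambda B$ centred at each $x\in A'$. Choose a disjoint subfamily whose fivefold enlargements cover $A'$, and sum over it. By doubling, $\int(\Lip F)^2\,d\mu\ge c\mu(A')$. This proves \eqref{eq:lower}.

For a dyadic subinterval $I$ of $\{0,\dots,M-1\}$ let $v_I$ be the average of the vectors $DH_j$, $j\in I$. If $I'$ and $I''$ are the halves of $I$, the parallelogram law and \eqref{eq:lower} give
\[
\tfrac12\bigl(\|v_{I'}\|_2^2+\|v_{I''}\|_2^2\bigr)=\|v_I\|_2^2+\tfrac14\|v_{I'}-v_{I''}\|_2^2\ge\|v_I\|_2^2+\tfrac c4\,\mu(A').
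\]
After $m$ halvings we reach singletons, so $m\mu(A')\le C\mu(P)$ by \eqref{eq:upper}. Fix $m$ so that this forces $\mu(A')\le\mu(P)/4$. Then fix $T$ so large that the bound in \eqref{eq:boundary} is at most $\mu(P)/4$. This proves the claim.

By the claim, generation $iM$ has total measure at most $2^{-i}$. So \eqref{eq:cover} gives $\mu(G_{(3T+1)Mi})\le2^{-i}$.
\end{proof}

\subsection{Upcrossings of the slope}
Let $0<b<a<1$. We say that $f$ has \emph{$n$ upcrossings of $[b,a]$ at $x$} if there are radii $1\ge r_1>r_1'>\dots>r_n>r_n'>0$ such that $S_f(x,r_i)<b$ and $S_f(x,r'_i)>a$ for each $i$.

\begin{theorem}\label{thm:crossing}
There are $C$ and $\theta<1$, depending only on $a$, $b$ and the space, such that for each $1$-Lipschitz function $f$,
\[
\mu\{x: f\text{ has $n$ upcrossings of $[b,a]$ at }x\}\le C\theta^n.
\]
\end{theorem}

Let $\eps=(a-b)/2$ and $b'=b+\eps$. We first change $f$ slightly, so that a small slope at one radius persists at all much smaller radii. The device of taking an infimum over chains is standard; compare \cite[Section 5]{Cheeger}.

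\begin{lemma}\label{lem:chain}
Let $f$ be $1$-Lipschitz and $k\in\NN$. Call an ordered pair $(x,y)$ \emph{cheap} if there is $r\le2^{-k}$ such that $S_f(x,r)<b$ and $d(x,y)\le\eps r$. There is a $2$-Lipschitz function $u_k$ such that $f-2^{-k}\le u_k\le f$, and $u_k(y)-u_k(x)\le b'd(x,y)$ for each cheap pair.
\end{lemma}

\begin{proof}
Let the cost of $(x,y)$ be $b'd(x,y)$ if the pair is cheap, and $2d(x,y)$ otherwise. For a finite chain $x_0,\dots,x_m$, let $c_i$ be the cost of $(x_i,x_{i+1})$, let $d_i=d(x_i,x_{i+1})$, and put $d_m=0$. Define $u_k(y)$ as the infimum of $f(x_0)+\sum_{i<m}c_i$ over all chains ending at $y$, where $m=0$ is allowed. All the assertions are immediate, except that $u_k\ge f-2^{-k}$. For this we show by downward induction on $i$ that
\[
f(x_m)-f(x_i)+b'd_i\le2^{-k}+\sum_{i\le t<m}c_t.
\]
The case $i=m$ is trivial. If $(x_i,x_{i+1})$ is not cheap then $f(x_{i+1})-f(x_i)+b'd_i\le c_i$, and we use the inequality for $i+1$.

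Suppose the pair is cheap via $r$. Let $j\le m$ be largest such that $d_i+\dots+d_{j-1}\le r$. Then $j>i$ and $x_j\in B(x_i,r)$, so
\[
f(x_j)-f(x_i)+b'd_i\le br+\eps r=b'r.
\]
If $j=m$ we are done, as $b'r\le2^{-k}$. Otherwise $r<d_i+\dots+d_j$. Then $b'r\le c_i+\dots+c_{j-1}+b'd_j$, and we use the inequality for $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
We apply Theorem~\ref{thm:steep} to $h_k=(f-u_k)/3$ and $\delta=\eps/3$.

Suppose that $S_f(x,r)<b$, $S_f(x,r')>a$ and $r'\le\eps r$. Take $y\in B(x,r')$ with $f(y)-f(x)>ar'$. Then $d(x,y)>ar'$. By Lemma~\ref{lem:chain}, $h_k(y)-h_k(x)>\delta\,d(x,y)$ for each $k$ with $r\le2^{-k}$. Therefore
\begin{equation}\label{eq:steep}
x\text{ is steep on }[k,l]\text{ whenever } r\le2^{-k}\text{ and }2^{-l}\le ar'.
\end{equation}

Fix $t$ with $(b/a)^t\le\eps$, and suppose $f$ has $2tn+1$ upcrossings at $x$. Since $rS_f(x,r)$ is nondecreasing in $r$, we have $r_{i+1}<r'_i<(b/a)r_i$. For $i\le n$ let $k_i$ be largest such that $r_{2ti+1}\le2^{-k_i}$. For $i<n$ put $r=r_{2ti+1}$ and $r'=r'_{2ti+t}$. Then $r'\le\eps r$ and
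\[
2^{-k_{i+1}}<2r_{2t(i+1)+1}\le2\eps r'\le ar'.
\]
By \eqref{eq:steep}, $x$ is steep on each $[k_i,k_{i+1}]$. So $x\in G_n$.
\end{proof}

\section{\ML\ randomness and Cheeger's theorem}

\subsection{Points where all slopes converge}
Keith \cite{Keith04a} derived differentiability almost everywhere from an inequality between $\Lip$ and $\lip$; see also \cite{KM}. We need a version for one point. The proof of (b) below uses the envelopes from Mal\'y's proof of Stepanov's theorem \cite{Maly}, and the proof of (c) ends with Keith's dimension count.

\begin{prop}\label{prop:point}
Let $X$ be computable and carry a doubling measure. Suppose that $\lip f(z)=\Lip f(z)$ for each computable Lipschitz function $f$.
\begin{itemize}
\item[(a)] If $g$ is computable and Lipschitz and $g(z)=0$, then $\Lip g(z)=0$.
\item[(b)] If $f$ is computable and $\Lip f(z)<\infty$, then $\Lip(f-\tilde f)(z)=0$ for some computable Lipschitz function $\tilde f$.
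\item[(c)] $\dim\mathcal D_z\le N$. In particular, $z$ is a Cheeger point.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\psi(t)$ be the Lebesgue measure of $[0,t]\cap\bigcup_{j\ge1}[4^{-j},2\cdot4^{-j}]$. This function is computable, nondecreasing and $1$-Lipschitz, and $\psi(t)/t$ takes both values $1/3$ and $2/3$ at arbitrarily small $t$. Suppose $L=\Lip g(z)>0$. By hypothesis, the maximum of $|g|$ on $B(z,r)$ is $Lr+o(r)$. So the maximum of $\psi\circ|g|$ there is $\psi(Lr)+o(r)$. Then $\psi\circ|g|$ violates the hypothesis.

(b) As $f$ is bounded, there is $L\in\NN$ such that $|f(y)-f(z)|\le Ld(y,z)$ for all $y$. The functions
\[
f^-(x)=\min_y\bigl(f(y)+Ld(x,y)\bigr),\qquad f^+(x)=\max_y\bigl(f(y)-Ld(x,y)\bigr)
\]
are computable and Lipschitz. We have $f^-\le f\le f^+$, with equality at $z$. By (a), $\Lip(f^+-f^-)(z)=0$. So $\tilde f=f^-$ is as required.

(c) Suppose that $f_0,\dots,f_N$ are computable Lipschitz functions whose classes in $\mathcal D_z$ are independent. For $\alpha\in\RR^{N+1}$ let $f_\alpha=\sum\alpha_if_i$. Then $\|\alpha\|=\Lip f_\alpha(z)$ is a norm. We claim that for each $\alpha$ we have $\lip f_\alpha(z)=\|\alpha\|$, and
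\begin{equation}\label{eq:near}
|f_\alpha(x)-f_\alpha(y)|\le\|\alpha\|\,d(x,y)+o(r)\quad\text{uniformly for }x,y\in B(z,r).
\end{equation}
Since $f_\alpha-f_\beta$ is $C|\alpha-\beta|$-Lipschitz, it is enough to consider rational $\alpha$. Then the first statement is the hypothesis. For the second, take a rational $L>\|\alpha\|$ and let
\[
g(x)=\max_y\bigl(|f_\alpha(y)-f_\alpha(x)|-Ld(x,y)-L'd(x,y)^2\bigr).
\]
For a large enough integer $L'$ we have $g(z)=0$. As $g$ is computable and Lipschitz, (a) gives $g=o(r)$ on $B(z,r)$. This is \eqref{eq:near} with $L$ in place of $\|\alpha\|$, and $L$ may be arbitrarily close to $\|\alpha\|$.

For each $r$ choose an $r/2$-dense subset $Y_r$ of $B(z,r)$ with at most $N$ points. There is $\alpha(r)$ of norm $1$ such that $f_{\alpha(r)}-f_{\alpha(r)}(z)$ vanishes on $Y_r$. Along some sequence $r\to0$ the vectors $\alpha(r)$ converge to an $\alpha$ of norm $1$. Along this sequence $f_\alpha-f_\alpha(z)=o(r)$ on $Y_r$. By \eqref{eq:near}, $|f_\alpha-f_\alpha(z)|\le r/2+o(r)$ on $B(z,r)$. So $\lip f_\alpha(z)\le1/2$, a contradiction.
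\end{proof}

\subsection{The effective form of Cheeger's theorem}

\begin{theorem}\label{thm:effective}
Let $z$ be a \ML\ random point of a computable PI space. There are special points $q_1,\dots,q_k$, with $k\le N$, such that each computable function $f$ with $\Lip f(z)<\infty$ is differentiable at $z$ with respect to
\[
\varphi=\bigl(d(q_1,\cdot),\dots,d(q_k,\cdot)\bigr).
\]
Moreover, $\lip f(z)=\Lip f(z)$ for each such $f$.
\end{theorem}

\begin{proof}
Let $f$ be computable and $1$-Lipschitz, and let $0<b<a<1$ be rational. In a sequence of upcrossings we can slightly decrease each $r_i$ and slightly increase each $r'_i$. So $f$ has $n$ upcrossings at $x$ if and only if there are rational radii, in the required order, such that for each $i$
\begin{gather*}
\forall y\ \bigl(d(x,y)>r_i\ \text{ or }\ f(y)-f(x)<br_i\bigr),\\
\exists y\ \bigl(d(x,y)<r'_i\ \text{ and }\ f(y)-f(x)>ar'_i\bigr).
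\end{gather*}
This condition on $x$ is $\Sigma^0_1$ uniformly in $n$. By Theorem~\ref{thm:crossing}, it defines a \ML\ test when $n$ runs through a suitable arithmetic progression. So the number of upcrossings at $z$ is bounded. As $a,b$ were arbitrary, $S_f(z,r)$ converges as $r\to0$. The same holds for $-f$, and hence $\lip f(z)=\Lip f(z)$. Thus Proposition~\ref{prop:point} applies to $z$.

It remains to show that $\mathcal D_z$ equals the span $\mathcal W$ of the classes $[d(q,\cdot)]$, where $q$ ranges over the special points. We can then choose a basis among these classes, and finish by Proposition~\ref{prop:point}(b).

Again let $f$ be computable and $1$-Lipschitz. Put
\[
f_k(x)=\min_{q\in Z_k}\bigl(f(q)+d(q,x)\bigr),\qquad h_k=(f_k-f)/2.
\]
The $h_k$ are uniformly computable and $1$-Lipschitz, and $0\le h_k\le2^{-k}$. If $q$ attains the minimum at $z$, then $f_k-f(q)-d(q,\cdot)$ vanishes at $z$. So $[f_k]=[d(q,\cdot)]\in\mathcal W$ by Proposition~\ref{prop:point}(a).

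Suppose $[f]\notin\mathcal W$. As $\mathcal W$ has finite dimension, $[f]$ has positive distance from it. So there is a rational $\delta\in(0,1)$ such that $\Lip h(z)>\delta$ for every convex combination $h$ of the $h_k$. By compactness of the simplex, for each $k$ there is $l$ such that $z$ is steep on $[k,l]$. Hence $z\in\bigcap_nG_n$. But the sets $G_n$ are uniformly $\Sigma^0_1$, and by Theorem~\ref{thm:steep} a subsequence of them is a \ML\ test. This is a contradiction.
\end{proof}

That distance functions can be used as coordinates almost everywhere is due to Keith \cite{Keith04b}; see also \cite{CKS}. In our setting it shows that the coordinates do not depend on an oracle. If $z$ is \ML\ random relative to a set $A$, the proof relativizes with the same $\mathcal W$. So the same $\varphi$ serves all $A$-computable Lipschitz functions.

\section{Stretching a metric along a null set}\label{s:stretch}

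For the converse we enlarge small distances a little each time that a point is seen to enter a further level of a test. The resulting metric is of the kind that David and Semmes \cite{DS} associate with a weight. Using ever deeper levels of the test as the scale decreases is an idea from the construction for bounded variation in \cite{BMN}.

\begin{prop}\label{prop:stretch}
Let $(X,d,\mu)$ be a computable PI space. Let $(V_j)_{j\in\NN}$ be a decreasing, uniformly $\Sigma^0_1$ sequence, and let $E=\bigcap_jV_j$. There is a computable metric $d'\ge d$ with the following properties.
\begin{itemize}
\item[(a)] The measure $\mu$ is doubling for $d'$. For each $x\notin E$ there is $C_x$ such that $d'(x,\cdot)\le C_x\,d(x,\cdot)$.
\item[(b)] If $\mu(V_j)\le2^{-j^2}$ for all $j$, then $(X,d',\mu)$ is a PI space.
\item[(c)] No point of $E$ is a Cheeger point of $(X,d')$.
\end{itemize}
\end{prop}

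\begin{proof}
\emph{The amount of stretching.} Let $v_j\ge0$ be uniformly computable $1$-Lipschitz functions with $V_j=\{v_j>0\}$. Define uniformly computable functions by $\ell_k=0$ for integers $k\le0$, and
\[
\ell_{k+1}=1+\min\Bigl(\ell_k,\ \min_{0\le j\le k}(\ell_j+2^kv_j)\Bigr)\qquad(k\ge0).
\]
By induction $\ell_k$ is $2^k$-Lipschitz. For $0\le j<k$ the definition gives $\ell_k\le1+\ell_j+2^{k-1}v_j$. It follows that $\ell_k\le\ell_{k+1}\le\ell_k+1$. Let $\ell=\sup_k\ell_k$. Clearly
\begin{equation}\label{eq:stop}
x\notin V_j\quad\Rightarrow\quad\ell(x)\le\ell_j(x)+1.
\end{equation}
On the other hand, $\ell(x)=\infty$ for $x\in E$. For otherwise, take $J$ with $\ell_J(x)>\ell(x)-1$. For large $k$ all terms in the minimum are at least $\ell_J(x)$, and so $\ell_{k+1}(x)>\ell(x)$.

Comparing values at the index $\min(j,k)$, we also see that
\begin{equation}\label{eq:slow}
B(q,2^{-k})\cap B(x,2^{-j})\ne\emptyset\quad\Rightarrow\quad\ell_k(q)\le\ell_j(x)+2+(k-j)_+.
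\end{equation}
Write $w_k=2^{\ell_k/2}$, $w=2^{\ell/2}$ and $R_j=2^{-j}w_j$. Then $1/2\le R_{j+1}/R_j\le1/\sqrt2$.

\medskip
\noindent\emph{The metric.} Let $\beta_{q,k}(x)=(2^{-k}-d(q,x))_+$, and define
\[
d'(x,y)=\sup_{k\in\NN}\ \max_{q\in X}\ w_k(q)\,|\beta_{q,k}(x)-\beta_{q,k}(y)|.
\]
The $k$th term is at most $2^{-k/2}$, so $d'$ is a computable pseudometric. If $2^{-j-1}<d(x,y)\le2^{-j}$, then
\begin{equation}\label{eq:compare}
w_j(x)\,d(x,y)\le d'(x,y)\le4w_j(x)\,d(x,y).
\end{equation}
For the lower bound take $k=j$ and $q=x$. For the upper bound, \eqref{eq:slow} applies to each nonzero term. It bounds the term by $2w_j(x)d(x,y)$ if $k\le j$, and by $2w_j(x)2^{(k-j)/2}2^{-k}\le 2w_j(x)2^{-j}$ if $k>j$. So $d'$ is a metric, and $d(x,\cdot)\le d'(x,\cdot)\le4w(x)d(x,\cdot)$. By \eqref{eq:stop}, $w(x)$ is finite for $x\notin E$.

Denote $d'$-balls by $B'$. From \eqref{eq:compare} we get, for each integer $j$,
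\begin{equation}\label{eq:balls}
B'(x,R_j(x)/2)\subseteq B(x,2^{-j})\subseteq B'(x,4R_j(x)).
\end{equation}
Given $x$ and $r>0$, choose $j$ with $R_j(x)/4<r\le R_j(x)/2$. Then
\begin{equation}\label{eq:balls2}
B(x,2^{-j-8})\subseteq B'(x,r)\subseteq B(x,2^{-j})\quad\text{and}\quad B'(x,2r)\subseteq B(x,2^{2-j}).
\end{equation}
So $\mu$ is doubling for $d'$, and (a) holds.

\medskip
\noindent\emph{Proof of (b).} Let $j,t\in\NN$. By \eqref{eq:stop}, each $y\in B(x,2^{-j})\setminus V_{j+t}$ satisfies $\ell(y)\le\ell_j(x)+t+2$. By \eqref{eq:mass}, the relative measure of $V_{j+t}$ in $B(x,2^{-j})$ is at most $C2^{\kappa j-(j+t)^2}\le C2^{-t^2}$. Summing over $t$, for each finite $s\ge1$ we obtain
\begin{equation}\label{eq:weight}
\Bigl(\fint_{B(x,2^{-j})}w^s\,d\mu\Bigr)^{1/s}\le C_s\,w_j(x).
\end{equation}
For $j<0$ this is the same statement as for $j=0$.

Let $\gamma$ be a $d$-rectifiable curve from $x$ to $y$, where $2^{-j-1}<d(x,y)\le2^{-j}$. Its initial part of length $d(x,y)$ lies in $B(x,2^{-j})$, where $w\ge w_j(x)/\sqrt2$. So $d'(x,y)\le6\int_\gamma w\,ds$ by \eqref{eq:compare}. This also applies to subcurves. Hence, if $\int_\gamma w\,ds$ is finite, then $\gamma$ is $d'$-rectifiable and its $d'$-length measure is at most $6w\,ds$.

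Now let $f$ be continuous, and let $g$ be an upper gradient of $f$ for $d'$. Adding an arbitrarily small constant to $g$, we may assume that $\inf g>0$. Then $6gw$ is an upper gradient of $f$ for $d$, because its integral is infinite along the curves not covered above. Fix $p'>p$, and assume that $\lambda$ is a power of $2$. Let $B'=B'(x,r)$ and $B=B(x,2^{-j})$ be as in \eqref{eq:balls2}. By \eqref{eq:PI}, H\"older's inequality and \eqref{eq:weight},
\begin{align*}
\fint_{B'}|f-f_{B'}|\,d\mu&\le C\fint_B|f-f_B|\,d\mu\le C2^{-j}\Bigl(\fint_{\lambda B}(gw)^p\,d\mu\Bigr)^{1/p}\\
&\le CR_j(x)\Bigl(\fint_{\lambda B}g^{p'}\,d\mu\Bigr)^{1/p'}.
\end{align*}
Here $R_j(x)\le4r$, and $B'\subseteq\lambda B\subseteq B'(x,16\lambda r)$ by \eqref{eq:balls}. By doubling, this is the Poincar\'e inequality for $d'$ with exponent $p'$.

\medskip
\noindent\emph{Proof of (c).} For each $m\ge3$ we select pairs $(q,k)$ with $q\in Z_k$, going through them in order of increasing $k$. Using rational approximations, we can do this effectively so that the following hold, where $(q',k')$ ranges over the pairs selected earlier for this $m$.
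\begin{itemize}
\item If $(q,k)$ is selected, then $\ell_k(q)\ge m$ and $d(q,q')>2\cdot2^{-k'}$ for all $(q',k')$.
\item If $\ell_k(q)\ge m+1$ and $d(q,q')\ge3\cdot2^{-k'}$ for all $(q',k')$, then $(q,k)$ is selected.
\end{itemize}
The balls $B(q,2^{-k})$ of the selected pairs are disjoint, and each such pair has $k\ge m$. Let
\[
f_m=2^{m/2}\sup\{\beta_{q,k}:(q,k)\text{ is selected for }m\},
\]
with $\sup\emptyset=0$. The $f_m$ are uniformly computable, $0\le f_m\le2^{-m/2}$, and $f_m$ is $2^{m/2}$-Lipschitz for $d$.

\begin{claim}\label{cl:upper}
For all $x$ and $j\in\NN$ we have $\osc(f_m,B(x,2^{-j}))\le8\cdot2^{-|m-\ell_j(x)|/2}R_j(x)$.
\end{claim}

If $m\le\ell_j(x)+2$, this follows from the Lipschitz bound. Otherwise, by \eqref{eq:slow}, each selected ball $B(q,2^{-k})$ that meets $B(x,2^{-j})$ has $k\ge j+m-\ell_j(x)-2$. So $0\le f_m\le4\cdot2^{-(m-\ell_j(x))/2}R_j(x)$ on $B(x,2^{-j})$.

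\begin{claim}\label{cl:lower}
Let $z\in E$. For each large enough $m$ there is $j\ge m-3$ such that $|m-\ell_j(z)|\le5$ and $\osc(f_m,B(z,2^{-j}))\ge2^{-5}R_j(z)$.
\end{claim}

Let $k^*$ be least with $\ell_{k^*}(z)\ge m+2$, and take $q^*\in Z_{k^*}$ within $2^{-k^*}$ of $z$. Then $\ell_{k^*}(q^*)\ge m+1$. Either $(q^*,k^*)$ is selected, or an earlier pair prevents this. In both cases some selected pair $(q,k)$ has $k\le k^*$ and $d(z,q)\le4\cdot2^{-k}$. Let $j=k-3$, so that $B(q,2^{-k})\subseteq B(z,2^{-j})$. We have $\ell_j(z)\le\ell_{k^*}(z)\le m+3$, and $m\le\ell_j(z)+5$ by \eqref{eq:slow}. As $X$ is connected and $k\ge m$ is large, some point is at distance exactly $2^{-k}$ from $q$. There $f_m$ vanishes, while $f_m(q)=2^{m/2-k}\ge2^{-5}R_j(z)$. This proves the claim.

Split the positive multiples of $40$ into infinite computable sets $A_0,A_1,\dots$, and let $F_i=\sum_{m\in A_i}f_m$. Each $F_i$ is computable, and it is Lipschitz for $d'$ by Claim~\ref{cl:upper} and \eqref{eq:compare}. Let $z\in E$, and let $F=\sum\alpha_iF_i$ be a finite combination with $\max_i|\alpha_i|=|\alpha_{i_0}|=1$. For large $m\in A_{i_0}$ take $j$ from Claim~\ref{cl:lower}. Applying Claim~\ref{cl:upper} to all the other summands, we get
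\begin{equation}\label{eq:osc}
\osc(F,B(z,2^{-j}))\ge\Bigl(2^{-5}-16\sum_{t\ge1}2^{(5-40t)/2}\Bigr)R_j(z)\ge2^{-6}R_j(z).
\end{equation}
This holds for arbitrarily large $j$. By \eqref{eq:balls}, $\Lip F(z)>0$ with respect to $d'$. So the classes $[F_0],[F_1],\dots$ are independent in the space $\mathcal D_z$ of $(X,d')$.
\end{proof}

By \eqref{eq:compare}, the ratio $d'(x,y)/d'(x,y')$ is at most $C\max(t,\sqrt t)$, where $t=d(x,y)/d(x,y')$. That is, the change of metric is quasisymmetric.

\section{Characterizing randomness notions}

\subsection{\ML\ randomness}

\begin{theorem}\label{thm:ML}
Let $(X,d,\mu)$ be a computable PI space. Let $d'$ range over the computable metrics for which $(X,d',\mu)$ is a PI space. For $z\in X$ the following are equivalent.
\begin{itemize}
\item[(i)] $z$ is \ML\ random.
\item[(ii)] For each $d'$, every computable Lipschitz function $f$ on $(X,d')$ has $\lip f(z)=\Lip f(z)$.
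\item[(iii)] For each $d'$, the point $z$ is a Cheeger point of $(X,d')$.
\end{itemize}
If $\mu$ is computable, there is one such $d'$ whose Cheeger points are exactly the \ML\ random points.
\end{theorem}

\begin{proof}
The \ML\ tests are the same for all computable metrics. So (i)$\to$(ii) follows from Theorem~\ref{thm:effective}, and (ii)$\to$(iii) from Proposition~\ref{prop:point}. For (iii)$\to$(i), suppose $z$ fails the test $(U_n)$. Apply Proposition~\ref{prop:stretch} to $V_j=\bigcap_{n\le j^2}U_n$. For the last statement, let $(U_n)$ be a universal test.
\end{proof}

The metric of Section~\ref{s:stretch} need not be geodesic. This is not the reason why computable randomness fails to suffice.

\begin{theorem}\label{thm:geodesic}
There is a computable geodesic metric on $[0,1]^2$ that forms a PI space with Lebesgue measure, and whose Cheeger points are exactly the \ML\ random points.
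\end{theorem}

\begin{proof}
Let $d$ be half the $\ell^1$ metric. Let $\Gamma_m$ be the square grid of mesh $2^{-m}$, viewed both as a graph and as a closed set. Take a decreasing universal test with $\mu(U_j)\le2^{-j^2}$, and carry out the construction of Section~\ref{s:stretch} for $V_j=U_j\setminus\Gamma_{2j}$.

The Cheeger points of $d'$ are the \ML\ random points. For, a nonrandom $z$ outside $E$ has a dyadic coordinate, say $z_1$. At $z$ the two metrics are comparable, and the computable Lipschitz functions $y\mapsto(y_1-z_1)\sin(i\log|y_1-z_1|)$, for $i=1,2,\dots$, have independent classes. It therefore suffices to find a computable geodesic metric that is bi-Lipschitz equivalent to $d'$.

For $x\in\bigcup_m\Gamma_m$ let $\omega(x)=w_i(x)$, where $i$ is least such that $x\in\Gamma_{2i}$. By \eqref{eq:stop} we have $w\le\sqrt2\,\omega$. The index $i$ has a constant value $i(e)\le n$ on the interior of each edge $e$ of $\Gamma_{2n}$. For vertices $x,y$ of $\Gamma_{2n}$, let $\rho_n(x,y)$ be the minimum of $\int\omega\,ds$ over the edge paths from $x$ to $y$. These numbers are uniformly computable.

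We have $d'\le9\rho_n$ by the estimate on curves in the proof of Proposition~\ref{prop:stretch}(b). Conversely, let $2^{-j-1}<d(x,y)\le2^{-j}$, so that $j\le2n+1$. Round the coordinates of $x$ down to multiples of $2^{-m}$, for $m=2n,2n-1,\dots,\min(j,2n)$ in turn, and do the same for $y$. Joining the resulting vertices gives a path from $x$ to $y$ that stays within $C2^{-j}$ of $x$ and uses a bounded number of edges of each of these grids $\Gamma_m$. On those edges, $\omega\le w_m\le C2^{(m-j)/2}w_j(x)$. Summing over $m$ gives $\rho_n(x,y)\le CR_j(x)\le Cd'(x,y)$.

Next we show that for $n'>n$, on the vertices of $\Gamma_{2n}$,
\begin{equation}\label{eq:rate}
\rho_{n'}\le\rho_n\le(1+C2^{-n})\rho_{n'}.
\end{equation}
The first inequality is clear. For the second, take a shortest path in $\Gamma_{2n'}$. Apply $t\mapsto4^{-n}\lfloor4^nt+\xi\rfloor$ to both coordinates of its vertices, where $\xi$ is uniformly distributed in $[0,1)$. This gives a path in $\Gamma_{2n}$ with the same endpoints. An edge $e$ becomes an edge $e'$ with probability $4^{n-n'}$, which is the ratio of their $d$-lengths. Otherwise it becomes a point. The edge $e'$ lies within $C4^{-n}$ of $e$. Lines of $\Gamma_{2n}$ are mapped into themselves, so $i(e')\le i:=\min(i(e),n)$. Since $\ell_i$ is $2^n$-Lipschitz, each value of $\omega$ inside $e'$ is at most $1+C2^{-n}$ times each value inside $e$. Taking expectations yields \eqref{eq:rate}.

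So $\rho=\lim_n\rho_n$ is computable on pairs of dyadic points, and comparable to $d'$. It extends to a computable metric on the square. The weights of the edges of $\Gamma_{2n}$ tend to $0$ uniformly, so any two points have approximate midpoints for $\rho$. By compactness, $\rho$ is geodesic.
\end{proof}

\subsection{Sobolev functions}
Balogh, Rogovin and Z\"urcher \cite{BRZ} extended the theorems of Stepanov and Calder\'on to PI spaces. Theorem~\ref{thm:effective} contains the effective form of the first. The second gives a characterization in which the metric stays fixed.

\begin{cor}\label{cor:Sobolev}
Let $(X,d,\mu)$ be a computable PI space and let $\max(p,\kappa)<s<\infty$. Then $z$ is \ML\ random $\Leftrightarrow$ there is a Lipschitz map $\varphi$ such that each computable function with an upper gradient in $L^s(\mu)$ is differentiable at $z$ with respect to $\varphi$.
\end{cor}

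\begin{proof}
$\Rightarrow$: Let $f$ be computable with an upper gradient $g\in L^s(\mu)$. Under \eqref{eq:mass} and \eqref{eq:PI}, Morrey's inequality \cite[Thm.~5.1]{HaK} states that
\[
|f(y)-f(x)|\le Cd(x,y)\Bigl(\fint_{B(x,Cd(x,y))}g^s\,d\mu\Bigr)^{1/s}.
\]
By the weak type bound for the maximal function of $g^s$, the $\Sigma^0_1$ set
\[
\{x:\exists y\ |f(y)-f(x)|>n\,d(x,y)\}
\]
has measure $O(n^{-s})$. So $\Lip f(z)<\infty$, and Theorem~\ref{thm:effective} applies.

$\Leftarrow$: If $z$ is not \ML\ random, apply Proposition~\ref{prop:stretch} as in the proof of Theorem~\ref{thm:ML}. The function $F_0$ is Lipschitz for $d'$, so a multiple of $w$ is an upper gradient of $F_0$ for $d$. By \eqref{eq:weight}, $w\in L^s(\mu)$. Since $w_j(z)\to\infty$, \eqref{eq:osc} shows that $\Lip F_0(z)=\infty$ with respect to $d$. So $F_0$ is not differentiable at $z$ with respect to any Lipschitz map.
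\end{proof}

\subsection{Weak $2$-randomness}

\begin{theorem}\label{thm:W2R}
Let $(X,d,\mu)$ be a computable PI space. Then $z$ is weakly $2$-random $\Leftrightarrow$ $z$ is a Cheeger point for each computable metric $d'$ such that $(X,d',\mu)$ is a differentiability space with doubling measure.
\end{theorem}

\begin{proof}
$\Rightarrow$: In a differentiability space, each Lipschitz function satisfies $\lip f=\Lip f$ almost everywhere (Schioppa \cite{Schioppa}; see also \cite{CKS}). Work in $(X,d')$. Let $f$ be computable and Lipschitz, and let $b<a$ be rational. Consider the set of $x$ such that $\max(S_f(x,r),S_{-f}(x,r))$ is less than $b$ for some $r<2^{-n}$, and greater than $a$ for another. As in the proof of Theorem~\ref{thm:effective}, this set is $\Sigma^0_1$ uniformly in $n$. The intersection over $n$ is null, and hence omits $z$. So $\lip f(z)=\Lip f(z)$, and Proposition~\ref{prop:point} applies.

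$\Leftarrow$: Suppose $z$ lies in the null set $E=\bigcap_jV_j$, where $(V_j)$ is decreasing and uniformly $\Sigma^0_1$. Take $d'$ from Proposition~\ref{prop:stretch}. We only have to check that $(X,d',\mu)$ is a differentiability space. The coordinates $\varphi_i$ of $(X,d,\mu)$ are Lipschitz for $d'$. Let $f$ be Lipschitz for $d'$. By Proposition~\ref{prop:stretch}(a), at each $x\notin E$ we have $\Lip f(x)<\infty$ with respect to $d$, and differentiability at $x$ means the same for both metrics. Stepanov's theorem for PI spaces \cite{BRZ} says that $f$ is differentiable with respect to $\varphi_i$ at almost every $x\in U_i$ where $\Lip f(x)<\infty$. So the same coordinates work for $d'$.
\end{proof}

\section{Discussion and open problems}

Lipschitz functions alone thus account for three randomness notions, and the geometry of the domain decides which one occurs. The Euclidean interval gives computable randomness \cite{FKNS}, PI spaces give \ML\ randomness, and doubling differentiability spaces give weak $2$-randomness.

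\medskip
\noindent 1. The failure of computable randomness is related to the theorem of \cite{FKNS} that the variation of a computable Lipschitz function need only be approximable from below. When a ball enters the test at a late stage, our construction lengthens the curves in it while hardly changing any distance at the scale of the ball. A function can then lose slope on the entire ball at once, which a martingale cannot do.

\medskip
\noindent 2. One should not expect a converse for every fixed metric. Being a Cheeger point does not refer to the measure, so Theorem~\ref{thm:effective} applies to all PI measures on $X$ simultaneously. By a theorem of Schioppa \cite{SchioppaSing}, such measures can be mutually singular. In particular, our methods do not address the direction of the conjecture in \cite{FKNS} that leads from differentiability to computable randomness for the Euclidean metric on $[0,1]^n$.

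\medskip
\noindent 3. The metrics we build from the Euclidean one satisfy the Poincar\'e inequality for every exponent greater than $1$. Is \ML\ randomness still needed when $p=1$ and the measure is computable and Ahlfors regular?

\medskip
\noindent 4. Cheeger and Kleiner \cite{CK} extended Cheeger's theorem to maps into Banach spaces with the Radon--Nikod\'ym property. We have only treated real-valued functions. For which computable Banach spaces does Theorem~\ref{thm:effective} remain true?

\end{document}
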